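\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Pluri-Theta Divisors on General Jacobians: Below the Clifford Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus $g$. By Clifford's theorem, its theta divisor has multiplicity at most $(g+1)/2$ at every point. Much less is understood about the divisors in $|m\Theta|$, whose multiplicities can reach roughly $mg/e$ on every Jacobian and roughly $mg/2$ on hyperelliptic ones. We prove that on the Jacobian of a very general curve of large genus, these multiplicities are less than $0.49\,mg$ for all $m$. The main step is a semistability theorem for the conormal bundles of difference varieties.
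\end{abstract}

\maketitle

\section{Introduction}

Riemann's singularity theorem identifies the multiplicities of the theta divisor of a Jacobian with the dimensions of spaces of sections on the curve. No such dictionary exists for theta functions of higher order, and a basic problem about them is:

\begin{question*}
Given a curve $C$ of genus $g$, to what order can a theta function of order $m$ vanish at a point of the Jacobian $J(C)$?
\end{question*}

For a complex principally polarized abelian variety $(A,\Theta)$, the answer for all $m$ at once is recorded by the \defi{infinitesimal width}
\[\mu(A) = \sup\left\{\frac{\mult_x D}{m} : m \geq 1,\ x \in A,\ D \text{ effective},\ D \equiv m\Theta \right\}.\]
Equivalently, $\mu(A)$ is the pseudoeffective threshold of $\Theta$ along the exceptional divisor of the blowup of a point.

The case $m = 1$ is classical. The multiplicity of $\Theta$ is at most $(g+1)/2$ by Clifford's theorem, and drops to at most $\sqrt{g}$ for a general curve by the Brill--Noether theorem. When $m$ is allowed to grow, it is known that $\mu(J(C))$ is\ldots
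\begin{enumerate}
\item \label{lower} At least $\sqrt[g]{g!} > g/e$, by a parameter count.
\item At least $\lfloor (g+1)/2 \rfloor$ if $C$ is hyperelliptic, by Riemann's theorem.
\item At most $g$. (Ein and Lazarsfeld in 1997 \cite{el})
\item \label{three} Equal to $2$ for every curve of genus $3$, and at most $3$ in genus $4$. (Lozovanu in 2020 \cite{loz}; see also Fulger and Lozovanu \cite{fl})
\end{enumerate}

By \eqref{lower}, nothing like the drop to $\sqrt{g}$ occurs for the width. By \eqref{three}, there is no drop at all in genus $3$: the general curve attains the Clifford bound $(g+1)/2$, just as hyperelliptic curves do. Writing $\mu_g$ for the width of the Jacobian of a very general curve of genus $g$, we are led to ask:

\begin{question} \label{q}
Is $\mu_g$ asymptotic to the Clifford bound $(g+1)/2$?
\end{question}

The number $(g+1)/2$ is also the conjectured bound for the multiplicity of an arbitrary irreducible theta divisor. Meng and Popa \cite{mengpopa} recently proved new cases of that conjecture, and reduced the rest to the generic vanishing conjecture. Their method uses vanishing theorems for ideal sheaves twisted by $2\Theta$, which are only guaranteed to detect points of multiplicity above about $g/2$. Smaller bounds, asymptotic to $g/e$, were obtained for \emph{isolated} singularities of $\Theta$ by Codogni--Grushevsky--Sernesi \cite{cgs} and Musta\c{t}\u{a}--Popa \cite{mp}. On a Jacobian, however, a point of large multiplicity forces high multiplicity along a whole surface.

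In the present paper we exploit this forced vanishing, and answer Question~\ref{q} in the negative.

\begin{thm} \label{thm:main}
The sequence $\mu_g / g$ converges, and
\[\frac{1}{e} \leq \lim_{g \to \infty} \frac{\mu_g}{g} < 0.49.\]
In particular, if $C$ is very general of sufficiently large genus $g$, then every effective divisor $D \equiv m\Theta$ on $J(C)$ has multiplicity less than $0.49\, mg$ at every point. In every genus, $\mu_g \leq 0.49\, g + 44$.
\end{thm}

We do not determine the limit. Theorem~\ref{thm:main} is deduced from the following estimate, which is sharper in moderate genus.

\begin{thm} \label{thm:explicit}
If $g \geq 87$, then
\[\mu_g \leq \frac{g}{2} - \frac{\sqrt{g}}{5} + \frac{5}{4} < \frac{g}{2}.\]
Moreover, $\mu_{87} < 42.61$.
\end{thm}

Theorem~\ref{thm:main} also bears on the Seshadri constant of the Abel--Jacobi \emph{curve class}, considered by Fulger in \cite{fulger}. This is the infimum $\varepsilon([C])$ of $(D \cdot C)/\mult_0 D$ over effective divisors $D \subset J(C)$ through the origin.

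\begin{cor}
If $C$ is very general of sufficiently large genus, then $2.04 < \varepsilon([C]) < e$.
\end{cor}
\begin{proof}
Every divisor on $J(C)$ is numerically a multiple of $\Theta$, and $\Theta \cdot C = g$. Hence $\varepsilon([C]) = g/\mu_g$.
\end{proof}

\subsection{Overview of Techniques}
We follow the multiplicity of a divisor along the chain of difference varieties
\[\{0\} \subset C - C \subset C + C - C - C.\]
The leading term of a theta function along either of the last two is a section of a twisted symmetric power of a conormal bundle. This section vanishes along the preceding member of the chain, to an order determined by the jump in multiplicity. If the conormal bundle is semistable, we obtain a linear inequality between consecutive multiplicities.

Both conormal bundles can be studied on the surface $C \times C$. The inequalities pass below $g/2$ only for polarizations that meet the diagonal much more often than the fibers; these are produced in Section~\ref{sec:pol}. The main work is to prove semistability for such polarizations. In Section~\ref{sec:sub}, we use the Brill--Noether theorem to show that a subsheaf either comes from a linear series, or is very negative on the fibers. In Section~\ref{sec:ss}, we check the first kind directly, and rule out the second kind at the first wall by Bogomolov's inequality.

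In Section~\ref{sec:mult}, we combine the two inequalities to gain a multiple of $\sqrt{g}$ on the Clifford bound. Finally, in Section~\ref{sec:chain}, we turn this into a linear gain by degenerating to a chain of curves of genus $87$.

\begin{rem}[A note on earlier techniques]
The link between vanishing at the origin and along $C - C$ was studied for $|2\Theta|$ by van Geemen--van der Geer \cite{gg} and by Pauly--Previato \cite{pp}. Our polarizations come from the curves that Kouvidakis \cite{kouv} attached to pencils, which Lazarsfeld \cite{laz} used to bound Seshadri constants of Jacobians. The count of sections of a determinant in Lemma~\ref{lem:sub} is due to Paranjape and Ramanan \cite{pr}. Sheridan \cite{sher} studied the semistability of kernel bundles like ours with respect to the class of the fibers.
\end{rem}

\begin{rem}[A note on conventions]
We work over $\mathbb{C}$, and semistability always means slope semistability. In Sections~\ref{sec:pol}--\ref{sec:mult}, the curve $C$ is very general of genus $g \geq 87$, with canonical bundle $K$ and Jacobian $J$. In particular $\operatorname{End}(J) = \zz$, so $C$ has no map of degree at least $2$ to a curve of positive genus.
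\end{rem}

\section{Our Polarizations} \label{sec:pol}

On $C \times C$, let $F$ be the sum of the classes of a fiber of each projection, let $\Delta$ be the diagonal, and put $P = F - \Delta$. Then
\[F^2 = 2, \qquad F \cdot P = 0, \qquad P^2 = -2g.\]
Because $\operatorname{End}(J) = \zz$, every line bundle on $C \times C$ has the form $(L_1 \boxtimes L_2)(-\gamma \Delta)$. If its class is invariant under exchanging the factors, then this class is $dF + \gamma P$ for an integer $d$. Its restriction to $C \times \{q\}$ is then the line bundle $L_1(-\gamma q)$, of degree $d$.

The pullbacks of $\Theta$ under $(y_1, y_2) \mapsto y_1 - y_2$ and $(y_1, y_2) \mapsto y_1 + y_2$ have degree $g$ on the fibers, and degrees $0$ and $4g$ on $\Delta$. Their classes are therefore
\begin{equation} \label{pullback}
gF - P \qquad \text{and} \qquad gF + P,
\end{equation}
respectively. For $t \geq 0$, we define
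\begin{equation} \label{Ht}
H_t = F + \frac{t}{g} P, \qquad \text{so that} \qquad H_t \cdot (dF + \gamma P) = 2(d - t\gamma).
\end{equation}

\begin{lem}[cf.\ \cite{kouv}] \label{lem:ample}
The class $H_t$ is ample for $0 \leq t \leq \sqrt{g} - 1$.
\end{lem}
\begin{proof}
Let $n = \lceil \sqrt{g}\, \rceil$, and let $C_0 \to \pp^1$ be a simply branched cover of degree $n + 1$ and genus $g$. Its monodromy group is the full symmetric group, so the curve residual to the diagonal in $C_0 \times_{\pp^1} C_0$ is irreducible. This curve has class $nF + P$ and self-intersection $2n^2 - 2g \geq 0$, so it is nef. As $F$ is ample, $H_t$ is ample on $C_0 \times C_0$ for $0 \leq t < g/n$. The lemma follows because ampleness is open in families, and $g/n > \sqrt{g} - 1$.
\end{proof}

\section{Subbundles of Trivial Bundles} \label{sec:sub}

In this section, we bound the degree of a subbundle of a trivial bundle on $C$. Set
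\[b(s) = s + g - \frac{g}{s + 1},\]
which is a concave function of $s$. The Brill--Noether theorem \cite{gh} states that a line bundle on $C$ with at least $s + 1$ independent sections has degree at least $b(s)$.

\begin{lem} \label{lem:gg}
If $G$ is a globally generated vector bundle of rank $s \geq 1$ on $C$ with $H^0(G^\vee) = 0$, then $\deg G \geq b(s)$.
\end{lem}
\begin{proof}
Since $C$ is a curve, $s + 1$ general sections generate $G$. Dualizing, we obtain
\[0 \to G^\vee \to \O_C^{\oplus (s + 1)} \to \det G \to 0,\]
and so $h^0(\det G) \geq s + 1$.
\end{proof}

\begin{lem} \label{lem:sub}
Let $W$ be a vector space, and let $S \subset W \otimes \O_C$ be a subbundle of rank $s \geq 1$ and degree $-d$. Suppose that $H^0(S) = 0$, and that the fibers of $S$ span $W$. Then $\dim W \geq s + 1$ and $d \geq b(s)$. If $\dim W \geq s + 2$, then one of the following holds:
\begin{enumerate}
\item[(a)] $d \geq b(2s)$, or
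\item[(b)] $s \geq 2$ and $d \geq b(1) + b(s - 1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $S$ is not trivial, $\dim W \geq s + 1$. The bundle $G = S^\vee$ is globally generated, and $W^\vee$ injects into $H^0(G)$. Lemma~\ref{lem:gg} gives $d \geq b(s)$.

Now suppose that $\dim W \geq s + 2$. Among the subbundles $G' \subseteq G$ with $h^0(G') > \rk G'$, choose one of minimal rank $s'$. Any $s'$ linearly independent sections of $G'$ are independent at the generic point, since otherwise they would span a smaller such subbundle. Consequently, if $U \subseteq H^0(G')$ has dimension $s' + u$, then the kernel of
\[{\bigwedge}^{s'} U \to H^0(\det G')\]
contains no nonzero decomposable vector. Since the Grassmannian of $s'$-planes in $U$ has dimension $s'u$, we conclude that $h^0(\det G') \geq s'u + 1$.

If $G' = G$, then taking $u = 2$ gives (a). Otherwise, we take $u = 1$, and apply Lemma~\ref{lem:gg} to $G/G'$. This gives $d \geq b(s') + b(s - s')$, which implies (b) by concavity.
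\end{proof}

\section{Semistability of Conormal Bundles} \label{sec:ss}

Let $B$ be an effective divisor on $C$ of degree $\beta \in \{0, 2\}$, and put $N = K(-B)$. Since $C$ has gonality greater than $4$, the line bundle $N$ is very ample, with $h^0(N) = g - \beta$. There is thus a subbundle
\[M_B \subset H^0(N) \otimes \O_{C \times C}, \qquad \text{of rank } r = g - \beta - 2,\]
whose fiber at $(y_1, y_2)$ is $H^0(N(-y_1 - y_2))$. It is invariant under exchanging the factors. The goal of this section is to prove:

\begin{thm} \label{thm:ss}
The bundle $M_B$ is $H_a$-semistable for every rational number $a$ with $0 \leq a \leq \sqrt{14g/19}$.
\end{thm}

Since $g \geq 87$, these classes $H_a$ are ample by Lemma~\ref{lem:ample}. We fix $a$, and abbreviate $M = M_B$.

\subsection{Chern classes}
For a torsion-free sheaf $G$ on $C \times C$, define
\[\kappa(G) = \frac{c_1(G)^2}{2 \rk G} - \ch_2(G).\]
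Bogomolov's inequality \cite[Theorem 3.4.1]{hl} states that $\kappa(G) \geq 0$ if $G$ is semistable for an ample class.

The quotient of $H^0(N) \otimes \O$ by $M$ is an extension of $\operatorname{pr}_1^* N$ by $(\operatorname{pr}_2^* N)(-\Delta)$. Hence
\begin{equation} \label{c1}
c_1(M) = -(r + g - 1)F - P \qquad \text{and} \qquad \ch_2(M) = 3g - 3 - \beta.
\end{equation}
It follows that $r \kappa(M)$ equals $(g - 2)^2 - 1$ if $\beta = 0$, and $(g - 2)^2 + 1$ if $\beta = 2$. In both cases,
\begin{equation} \label{kappa}
r \kappa(M) < g^2.
\end{equation}

\subsection{The first wall}
Let $S \subset M$ be a saturated subsheaf of rank $s$, with $0 < s < r$. It is a subbundle away from finitely many points. For general $q \in C$, its restriction $S_q$ to $C \times \{q\}$ is therefore a subbundle of $H^0(N(-q)) \otimes \O_C$. We write
\[W_q \subseteq H^0(N(-q))\]
for the span of the fibers of $S_q$. Note that $H^0(S_q) = 0$, since a section of $S_q$ is an element of $H^0(N)$ vanishing at every point of $C$. Lemma~\ref{lem:sub} thus gives
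\[-\frac{\deg S_q}{s} \geq \frac{b(s)}{s} = 1 + \frac{g}{s + 1} > \frac{r + g - 1}{r}.\]
The same holds on the fibers of the other projection. Therefore $M$ is $H_0$-stable.

\begin{lem} \label{lem:wall}
Suppose that $M$ is not $H_a$-semistable. Then there exist $\tau \in (0, a)$, and a saturated subsheaf $S \subset M$ of rank $0 < s < r$ that is invariant under exchanging the factors, with the following property. If we write
\[c_1(S) = -dF - \gamma P, \qquad \sigma = \frac{s}{r}, \qquad c = d - s - \sigma(g - 1),\]
then
\begin{equation} \label{wall}
\gamma > \sigma, \qquad c = \tau(\gamma - \sigma), \qquad \text{and} \qquad c < g \sqrt{\tfrac{14}{5}\, \sigma(1 - \sigma)}.
\end{equation}
\end{lem}
\begin{proof}
For a subsheaf $S$, put $\xi(S) = c_1(S) - (\rk S / r)\, c_1(M)$. Thus $S$ destabilizes $M$ with respect to $H_t$ when the affine-linear function $t \mapsto \xi(S) \cdot H_t$ is positive. For $0 < \rk S < r$, this function is negative at $t = 0$. A subsheaf that destabilizes for some $t \in [0, a]$ therefore also destabilizes for $t = a$. By Grothendieck's lemma \cite[Lemma 1.7.9]{hl}, the saturated such subsheaves form a bounded family, so they give only finitely many functions.

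Let $\tau \in (0, a)$ be the smallest zero of any of these functions. Then $\tau$ is rational, and $M$ is $H_\tau$-semistable. Take $S$ to be the maximal destabilizing subsheaf for $H_t$, where $t$ is rational and slightly greater than $\tau$. Then $\xi(S) \cdot H_\tau = 0$. By uniqueness, $S$ is invariant under exchanging the factors.

By \eqref{c1}, we have $\xi(S) = -cF - (\gamma - \sigma) P$. The first two assertions in \eqref{wall} now follow from \eqref{Ht}. For the third, observe that $S$ and $M/S$ are torsion-free and have the same $H_\tau$-slope as $M$, so both are $H_\tau$-semistable. By Bogomolov's inequality,
\[0 \leq \kappa(S) + \kappa(M/S) = \kappa(M) + \frac{\xi(S)^2}{2r\sigma(1 - \sigma)}.\]
Here $\xi(S)^2 = 2c^2 - 2g(\gamma - \sigma)^2 = -2c^2 (g - \tau^2)/\tau^2$. Using \eqref{kappa} and $\tau^2 \leq 14g/19$, we obtain
\[c^2 < \frac{\tau^2}{g - \tau^2}\, \sigma(1 - \sigma)\, g^2 \leq \frac{14}{5}\, \sigma(1 - \sigma)\, g^2. \qedhere\]
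\end{proof}

\subsection{Proof of Theorem~\ref{thm:ss}}
Suppose that the theorem fails, and take $S$ as in Lemma~\ref{lem:wall}. We distinguish two cases, according to the dimension of $W_q$ for general $q$.

\smallskip
\noindent
\textbf{\boldmath The Case $\dim W_q = s + 1$:}
We first show that $S$ comes from a linear series. For general $(p, q)$, the fiber $S_{(p, q)} = S_{(q, p)}$ is a hyperplane in both $W_p$ and $W_q$. These two spaces are distinct, because $W_q$ does not vanish at the general point $p$. Hence $V = W_p + W_q$ has dimension $s + 2$.

For general $y$, the fibers of $S_y$ span $W_y$, so $S_{(p, y)}$ and $S_{(q, y)}$ are distinct hyperplanes in $W_y$. Therefore $W_y = S_{(p, y)} + S_{(q, y)} \subset V$. Comparing dimensions, $W_y$ is the space $V(-y)$ of sections in $V$ vanishing at $y$, and $S_y$ is the kernel of the evaluation map $V(-y) \otimes \O_C \to N$.

Let $L \subseteq N$ be the line bundle generated by $V$, and let $Z_y$ be the fiber through $y$ of the associated map $C \to \pp^{s + 1}$. We have shown that $\det S_y^\vee \simeq L(-Z_y)$. If this map is not birational onto its image, then the image is rational. In that event $L(-Z_y)$ is independent of $y$, so $\gamma = 0$, contrary to \eqref{wall}. Hence $Z_y = y$ and $\gamma = 1$. By the Brill--Noether theorem,
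\[d = \deg L - 1 \geq s + g - \left\lfloor \frac{g}{s + 2} \right\rfloor.\]
Substituting this into $c = \tau(1 - \sigma)$ yields
\[(1 - \sigma)(g - 1 - \tau) \leq \left\lfloor \frac{g}{s + 2} \right\rfloor - 1.\]
The left side is positive, so $s + 2 \leq g/2$, and thus $\sigma \leq 1/2$. But then the left side is at least $(g - 1 - \sqrt{g})/2 > g/3$, while the right side is less than $g/3$. This is a contradiction.

\smallskip
\noindent
\textbf{\boldmath The Case $\dim W_q \geq s + 2$:}
Put $R = \sqrt{\frac{14}{5} \sigma(1 - \sigma)}$, so that $c/g < R$ by \eqref{wall}. We always have $R < 0.84$. Since $r \geq 83$, we have $\sigma < 0.08$ and $R < 0.46$ when $s \leq 6$.

Suppose that alternative (a) of Lemma~\ref{lem:sub} holds for $S_q$. Since $s - \sigma(g - 1) = -\sigma(\beta + 1) \geq -3$, we find
\[\frac{c}{g} \geq 1 - \frac{1}{2s + 1} - \frac{3}{g}.\]
The right side exceeds $0.6$ for all $s$, and exceeds $0.89$ for $s \geq 7$. This contradicts $c/g < R$.

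Suppose instead that alternative (b) holds. Then $d \geq s + 3g/2 - g/s$, so $c/g \geq 3/2 - 1/s - \sigma$. Therefore
\begin{equation} \label{last}
\frac{1}{s} + \sigma + R > \frac{3}{2}.
\end{equation}
If $2 \leq s \leq 6$, the left side is less than $0.5 + 0.08 + 0.46$. If $s \geq 7$ and $\sigma \leq 1/2$, it is less than $0.15 + 0.5 + 0.84$. Finally, if $\sigma > 1/2$, then $s \geq 42$, so $1/s < 0.024$. Since $(\sigma - \frac{1}{2})^2 + \sigma(1 - \sigma) = \frac{1}{4}$, the Cauchy--Schwarz inequality gives
\[\sigma + R \leq \frac{1}{2} + \frac{1}{2} \sqrt{1 + \frac{14}{5}} < 1.475.\]
In each case \eqref{last} fails, which completes the proof. \qed

\section{Multiplicities Along Difference Varieties} \label{sec:mult}

In this section, we prove Theorem~\ref{thm:explicit}. Let $\mathcal{L} \equiv m\Theta$ be a line bundle on $J$, and let $\vartheta$ be a nonzero section of $\mathcal{L}$. After translating, it suffices to bound the order of $\vartheta$ at the origin. We identify the cotangent bundle of $J$ with $H^0(K) \otimes \O_J$.

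\begin{lem} \label{lem:lead}
Let $h \colon Z \to J$ be a morphism from a smooth irreducible variety, and let $k$ be the minimum of $\ord_{h(z)} \vartheta$ over $z \in Z$. The derivatives of $\vartheta$ of order $k$ define a nonzero section $\vartheta_h$ of $\Sym^k H^0(K) \otimes h^* \mathcal{L}$, such that for all $z \in Z$:
\begin{enumerate}
\item $\vartheta_h(z)$ lies in the $k$th symmetric power of the annihilator of $dh(T_z Z)$, and
\item $\ord_z \vartheta_h \geq \ord_{h(z)} \vartheta - k$.
\end{enumerate}
\end{lem}
\begin{proof}
Trivialize $\mathcal{L}$ locally. All derivatives of $\vartheta$ of order less than $k$ vanish on $h(Z)$. By the Leibniz rule, those of order $k$ therefore transform along $h(Z)$ as sections of $\mathcal{L}$. They do not all vanish, by our choice of $k$.

Part (1) is vacuous if $k = 0$. Otherwise, the derivatives of order $k - 1$ pull back to zero on $Z$. Differentiating this identity shows that the contraction of $\vartheta_h(z)$ with any vector in $dh(T_z Z)$ is zero, which proves (1). For (2), each derivative of order $k$ vanishes at $h(z)$ to order at least $\ord_{h(z)} \vartheta - k$, and pulling back cannot decrease the order.
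\end{proof}

Write $k_0 \geq k_1 \geq k_2$ for the orders of $\vartheta$ at the origin, at a general point of $C - C$, and at a general point of $C + C - C - C$.

\begin{prop} \label{prop:ineq}
For every rational $a$ with $0 \leq a \leq \sqrt{14g/19}$, we have
\begin{align}
(1 + a)(k_0 - k_1) + \frac{2g - 3 - a}{g - 2}\, k_1 &\leq (g + a)\, m, \label{first} \\
2(k_1 - k_2) + \frac{2g - 5 - a}{g - 4}\, k_2 &\leq (g - a)\, m. \label{second}
\end{align}
\end{prop}
\begin{proof}
In characteristic zero, tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{hl}, and hence so are symmetric powers. By Theorem~\ref{thm:ss}, any twist of $\Sym^k M_B$ by a line bundle is therefore $H_a$-semistable. If it has a nonzero section, its slope must be nonnegative. By \eqref{Ht} and \eqref{c1}, the slope of $\Sym^k M_B$ itself is $-2k(r + g - 1 - a)/r$.

First apply Lemma~\ref{lem:lead} to $h(y_1, y_2) = y_1 - y_2$. At a general point, the annihilator of the image of $dh$ is the fiber of $M_0$. As $M_0$ is a subbundle of $H^0(K) \otimes \O$, and $h$ sends $\Delta$ to the origin, we obtain a nonzero section of
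\[\Sym^{k_1} M_0 \otimes h^* \mathcal{L} \otimes \O(-(k_0 - k_1)\Delta).\]
By \eqref{pullback}, the line bundle $h^* \mathcal{L}$ has $H_a$-degree $2(g + a)m$. Since $H_a \cdot \Delta = 2(1 + a)$, this proves \eqref{first}.

Next apply Lemma~\ref{lem:lead} to the map $h(y_1, y_2, p, q) = y_1 + y_2 - p - q$ on $C^4$. For general $p$ and $q$, the restriction of $\vartheta_h$ to $C \times C \times \{(p, q)\}$ is a nonzero section of $\Sym^{k_2} M_{p + q} \otimes h^* \mathcal{L}$. The four curves $y_i = p$ and $y_i = q$ map into $C - C$, so this section vanishes to order at least $k_1 - k_2$ along each. Their sum has class $2F$, of $H_a$-degree $4$. By \eqref{pullback}, the line bundle $h^* \mathcal{L}$ now has $H_a$-degree $2(g - a)m$. This proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $a \geq 5$ in Proposition~\ref{prop:ineq}. Then $(2g - 5 - a)/(g - 4) \leq 2$. Since $k_1 \geq k_2$, inequality \eqref{second} implies
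\begin{equation} \label{k1}
\frac{k_1}{m} \leq \frac{(g - a)(g - 4)}{2g - 5 - a} \leq \frac{g - 2}{2} - \frac{a - 1}{4},
\end{equation}
where the last step is equivalent to $(a - 3)(a - 5) \geq 0$. Meanwhile, \eqref{first} can be rewritten as
\begin{equation} \label{k0}
\frac{k_0}{m} \leq \frac{g + 1}{2} - \frac{(a - 1)(g - 1)}{(a + 1)(g - 2)} \left(\frac{g - 2}{2} - \frac{k_1}{m}\right).
\end{equation}
Combining the two, we obtain
\[\mu_g \leq \frac{g + 1}{2} - \frac{(a - 1)^2}{4(a + 1)} \leq \frac{g}{2} - \frac{a}{4} + \frac{5}{4}.\]
Choosing $a$ between $\frac{4}{5}\sqrt{g}$ and $\sqrt{14g/19}$ proves the first assertion.

When $g = 87$, we may take $a = 8$, because $19 \cdot 64 < 14 \cdot 87$. The first inequality in \eqref{k1} then reads $k_1/m \leq 79 \cdot 83/161 < 40.73$. By \eqref{k0},
\[\mu_{87} \leq 44 - \frac{7 \cdot 86}{9 \cdot 85} \cdot 1.77 < 42.61. \qedhere\]
\end{proof}

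\section{Degeneration to Chains} \label{sec:chain}

It remains to pass from a single genus to all large genera. In this section, $g \geq 1$ is arbitrary.

\begin{lem} \label{lem:semi}
The width takes a constant value $\mu_g$ on Jacobians of very general curves of genus $g$. Every curve $X$ of compact type and genus $g$ satisfies $\mu(J(X)) \geq \mu_g$.
\end{lem}
\begin{proof}
Jacobians of curves of compact type form a family of principally polarized abelian varieties over an irreducible moduli stack. Fix $m$ and $k$. The space of line bundles $\mathcal{L} \equiv m\Theta$ is proper over this stack, and the condition $H^0(\mathcal{L} \otimes \mathfrak{m}_0^k) \neq 0$ is closed. The curves admitting such an $\mathcal{L}$ therefore form a closed substack. A very general curve lies in only those of these countably many substacks that contain every curve.
\end{proof}

\begin{lem} \label{lem:subadd}
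We have $\mu_{g + g'} \leq \mu_g + \mu_{g'}$.
\end{lem}
\begin{proof}
Join very general curves $C$ and $C'$, of genera $g$ and $g'$, at one point. The Jacobian of the resulting curve is the polarized product $J(C) \times J(C')$. Any line bundle of class $m\Theta$ on it has the form $\mathcal{L} \boxtimes \mathcal{L}'$.

Choose bases of $H^0(\mathcal{L})$ and of $H^0(\mathcal{L}')$ whose leading terms at the origin are linearly independent. Their pairwise products form a basis of $H^0(\mathcal{L} \boxtimes \mathcal{L}')$ with the same property. The order of any nonzero section is thus the order of one of these products, which is at most $m(\mu_g + \mu_{g'})$. We conclude by Lemma~\ref{lem:semi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:subadd} and Fekete's lemma, $\mu_g/g$ converges to its infimum. By Theorem~\ref{thm:explicit}, this infimum is at most $\mu_{87}/87 < 42.61/87 < 0.49$.

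For the lower bound, $h^0(m\Theta) = m^g$, while vanishing to order $k$ at a point imposes at most $\binom{k + g - 1}{g}$ conditions. Letting $m \to \infty$ gives $\mu_g \geq \sqrt[g]{g!} > g/e$.

Finally, write $g = 87n + \ell$ with $0 \leq \ell \leq 86$. Since $\mu_1 = 1$, Lemma~\ref{lem:subadd} gives
\[\mu_g \leq n \mu_{87} + \ell \leq 0.49\, g + 0.51\, \ell \leq 0.49\, g + 44. \qedhere\]
\end{proof}

\end{document}
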